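\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{defn}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Hm}{\mathbf{H}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Luc}{\Lambda^{\rm uc}}
\newcommand{\RJ}{R_{\rm J}}
\newcommand{\RS}{R_{\rm S}}
\newcommand{\Dc}{\mathcal{D}}

\begin{document}

\title{The Price of Source-Channel Separation in Large Wireless Caching Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a wireless network of $n$ nodes placed at random in a square of area $n$, with path-loss exponent $\alpha>2$, random phases and full channel state information. Niesen, Shah and Wornell showed that, for $\alpha>6$, cached content is delivered order-optimally by routing over a fixed tree of bit pipes. They asked how much such a separation of source and channel coding loses for all $\alpha>2$, both for cached content and for arbitrarily correlated sources. We answer both questions. The worst-case loss in rate is a factor $n^{\delta\pm o(1)}$, where $\delta=(4-\alpha)^+(\min\{\alpha,3\}-2)/4$, and no other fixed system of unicast bit pipes does better. In particular, separation is order-optimal for all sources when $\alpha\ge4$, and in this range we obtain the scaling of the entire caching capacity region. One step of the proof resembles cluster caching: we simulate any wireless code on the tree by treating the transmitted signals as a small library and replicating it in clusters of matching size. For $\alpha<4$ we also show that pipes tailored to the sources still lose a factor $n^{\delta/2-o(1)}$, and that approximating the caching capacity region is at least as hard as approximating index coding.
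\end{abstract}

\section{Introduction}

Wireless networks are built in layers. A channel code turns the medium into reliable bit pipes, and the applications decide which bits to send. This separation can be suboptimal when the data at different nodes are dependent \cite{CES}. Caching is a common source of such dependence. Nodes that store the same file can transmit it coherently, and an interface of independent bit streams gives up this possibility. It is therefore important to know how the resulting loss grows with the size of the network.

Niesen, Shah and Wornell \cite{NSW} formulated this problem for an extended network of $n$ nodes. In their model each message is stored at an arbitrary set of nodes and requested by one node. They proposed an architecture whose lower layers turn the network into a fixed capacitated tree, and whose top layer selects caches and routes on that tree. They proved that it achieves the whole caching capacity region within a factor $n^{o(1)}$ when the path-loss exponent satisfies $\alpha>6$. Their paper closes with the problem of determining the loss of such a strategy for all $\alpha>2$, for caching traffic and, more generally, for sources with arbitrary correlation. To our knowledge, both parts have remained open.

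{\bf Our contributions:} We show that in both cases the worst-case loss is $n^{\delta\pm o(1)}$, where\footnote{We write $f\lesssim g$ for $f\le n^{o(1)}g$. This factor, and the constants in $O(\cdot)$ and $\Omega(\cdot)$, never depend on the code, the sources or the traffic. Logarithms are to base 2, and $x^+=\max\{x,0\}$.}
\begin{equation}\label{eq:delta}
\delta=\begin{cases}
(4-\alpha)(\alpha-2)/4, & 2<\alpha\le 3,\\
(4-\alpha)/4, & 3\le\alpha\le4,\\
0, & \alpha\ge4.
\end{cases}
\end{equation}
The upper bound holds for every joint source distribution and every set of distortion requirements. The lower bound is attained by caching traffic, and it holds for every system of unicast pipes that is fixed before the traffic is known. As a consequence, the characterization of the caching capacity region extends from $\alpha>6$ to $\alpha\ge4$.

The threshold $4$ is sharp in two further senses. Below it, even a channel code designed for the given sources loses at least $n^{\delta/2-o(1)}$. Moreover, the caching capacity region then contains every index coding problem with up to $n^c$ users, for some $c>0$.

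One step of our proof resembles the scheme of Ji, Caire and Molisch \cite{JCM} on device-to-device caching. They divide the network into clusters just large enough to hold the file library, replicate the library across the clusters, and serve all requests locally and in parallel. The throughput per user is then set by the library size rather than by $n$. We similarly replicate the \emph{signals} of an arbitrary code. Everything that a region radiates over a long distance can be described by few bits. We treat these bits as a library, replicate it in clusters of matching size, and let each cluster compute what its own nodes would have received.

{\bf Related literature:}
Capacity scaling was introduced in \cite{GK}. For uniform unicast traffic in the present model, multi-hop was shown to be order-optimal for $\alpha>4$ in \cite{XK}, and the scaling for all $\alpha$ was found in \cite{OLT}. The tree was introduced in \cite{NGS}, which characterizes the unicast and multicast regions for balanced traffic, and for all traffic when $\alpha>5$. These works concern independent messages with one source each. The papers \cite{JCM,Jeon,LLC} optimize the cache placement for random requests. The first two use the protocol model, and \cite{LLC} restricts delivery to independent messages. It is well known that caches can gain by beamforming (see, e.g., \cite{HND}). What is new here is the exact size of the largest possible gain.

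For correlated sources, separation is optimal over networks of independent point-to-point channels \cite{Tian,JE}, while in Gaussian sensor networks it can be very poor \cite{Gastpar}. The positive results replace a channel by a pipe that simulates it, following network equivalence theory \cite{KEM}; see \cite{Du} for wireless bounding models with independent sources. We use the same principle, through the channel simulation theorem of \cite{LEG}. We also borrow the grouping of node pairs by distance from the fast multipole method \cite{GR}, and the random cutting of a tree by depth from \cite{KPR}. A comparison of flows and cuts for caching traffic already underlies the converse of \cite{NSW}. Our bound for tailored pipes builds on an observation of \cite{ND} for the diamond network: the correlation needed for beamforming is penalized by other cuts.

Section~\ref{sec:model} gives the model and defines the loss. Section~\ref{sec:outer} bounds what any code can do, and Section~\ref{sec:gain} exhibits traffic that attains these bounds. Section~\ref{sec:concl} lists what remains open. The proofs are in the Appendices.

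\section{Network Model and Problem Formulation}\label{sec:model}

We use the model of \cite{NSW}. A set $V$ of $n$ nodes is placed independently and uniformly in $[0,\sqrt n]^2$. At time $t$, node $v$ receives
\[
Y_v[t]=\sum_{u\ne v}r_{uv}^{-\alpha/2}e^{\mathrm i\theta_{uv}[t]}X_u[t]+Z_v[t],
\]
or $Y=\Hm X+Z$ in vector form. Here $r_{uv}$ is the distance between $u$ and $v$, and the noise is i.i.d.\ $\CN(0,1)$. At each time the phases are i.i.d.\ and uniform. They are either stationary and ergodic in $t$ (\emph{fast fading}) or drawn once and fixed (\emph{slow fading}). All nodes know $\Hm[t]$ at time $t$.

All our results hold under both fading models. ``With high probability'' means with probability $1-o(1)$ over the placement and, under slow fading, over the phases.

\begin{defn}{\bf (Code)} Each node holds some data. The data have an arbitrary joint distribution and are independent of the channel. In a code of length $T$, the input $X_u[t]$ is a function of the data of $u$, its past received symbols, the fading up to time $t$, and common randomness. It satisfies $\frac1T\sum_t\EE|X_u[t]|^2\le1$. After time $T$, each node produces an output from all that it knows. \hfill$\lozenge$
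\end{defn}

\begin{defn}{\bf (Caching traffic)} A matrix $\lambda=(\lambda_{U,w})$ specifies independent messages. Message $(U,w)$ has rate $\lambda_{U,w}$, is stored at every node of $U\subset V$, and is requested by $w$. The caching capacity region is the closure of the set of matrices achievable with vanishing error probability. We let $\rho(\lambda)$ be the largest $\rho$ such that $\rho\lambda$ lies in this region. The matrices in the region that are supported on $|U|=1$ form the unicast capacity region $\Luc$. \hfill$\lozenge$
\end{defn}

For $0\le\ell\le L=\lfloor\frac12(\log n-\sqrt{\log n})\rfloor$, divide the network into $4^\ell$ \emph{squares of level $\ell$}, of area $m_\ell=4^{-\ell}n$. Note that $m_L=n^{o(1)}$. We identify a square $Q$ with its set of nodes and denote its area by $m_Q$. By the Chernoff and union bounds, with high probability
\begin{equation}\label{eq:regular}
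m_Q/2\le|Q|\le2m_Q\ \text{ for all squares }Q,\qquad r_{uv}\ge1/n\ \text{ for all }u\ne v.
\end{equation}
We assume (\ref{eq:regular}) throughout, and we put
\[
\gamma=2-\tfrac12\min\{\alpha,3\}\in[\tfrac12,1),\qquad\text{so that}\qquad \delta=(2-\alpha/2)^+(1-\gamma).
\]

\begin{defn}{\bf (Tree)} The tree $G$ has one internal vertex, called a \emph{hub}, for each square. The children of a hub are the hubs of its four subsquares or, at level $L$, the nodes of its square. We regard a leaf as a one-node set $Q$ with $m_Q=1$. The edge above $Q$ has capacity $c_Q=m_Q^\gamma$. We let $\phi(\lambda)$ be the largest $\phi$ such that the demands $\phi\lambda$ can be routed on $G$, where demand $(U,w)$ may be split among the paths from $U$ to $w$. \hfill$\lozenge$
\end{defn}

The quantity $\phi(\lambda)$ is the value of a linear program. We use the following result, \cite[Theorem 1]{NSW}: for every $\alpha>2$, with high probability,
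\begin{equation}\label{eq:NSW}
\rho(\lambda)\ge n^{-o(1)}\phi(\lambda)\quad\text{for all }\lambda.
\end{equation}

\begin{defn}{\bf (Protocol)} A protocol on a network of noiseless links sends a finite sequence of words according to a fixed schedule. Each word is a function of its sender's data, the words the sender has received, and common randomness. It belongs to a prefix-free code, which may depend on the common randomness. The \emph{load} of a directed link is the expected number of bits sent over it. On $G$, hubs may compute but hold no data. \hfill$\lozenge$
\end{defn}

\begin{defn}{\bf (Separated scheme)} Let $\mu\in\Luc$. A separated scheme with pipes $\mu$ and length $T$ is a protocol among the nodes in which each link $(u,v)$ has load at most $T\mu_{uv}$. \hfill$\lozenge$
\end{defn}

Thus the source code is an arbitrary interactive one, as in \cite{Tian}. It is implemented in the usual way, by pipelining many copies over a unicast channel code.

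\begin{defn}{\bf (Task)} A task consists of a source vector $S=(S_u)_{u\in V}$ with an arbitrary joint law and, for each node $v$, a bounded distortion measure $d_v(S,\hat S_v)$ and a level $D_v$. Node $u$ holds its components of $k$ i.i.d.\ copies of $S$. A rate $r$ is achievable if, for every $\epsilon>0$, some scheme with $k/T\ge r$ has expected average distortion at most $D_v+\epsilon$ at every $v$. The supremum of achievable rates is denoted by $\RJ$ for codes, and by $\RS(\mu)$ for separated schemes with pipes $\mu$. \hfill$\lozenge$
\end{defn}

Tasks include lossless and lossy source transmission and function computation. A caching matrix with entries in $\{0,1\}$ is a task with one uniform bit per message, Hamming distortion and $D_v=0$.

\begin{defn}{\bf (Price of separation)} With suprema over tasks for which $0<\RJ<\infty$, let
\[
\Gamma_{\rm fix}=\inf_{\mu\in\Luc}\ \sup_{\rm tasks}\frac{\RJ}{\RS(\mu)},\qquad
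\Gamma_{\rm ad}=\sup_{\rm tasks}\ \inf_{\mu\in\Luc}\frac{\RJ}{\RS(\mu)}.
\]
\hfill$\lozenge$
\end{defn}

The first quantity describes a layered architecture such as that of \cite{NSW}, whose pipes do not depend on the application. The second allows the pipes to be adapted to each task. Clearly $\Gamma_{\rm ad}\le\Gamma_{\rm fix}$.

Before stating the results, we explain informally where $\delta$ comes from. The total power that one part of the network can deliver to a distant part is about $E=n^{2-\alpha/2}$. Accordingly, about $E$ bits per time slot suffice to describe all long-range signals. Suppose that this library is copied into every cluster of $g$ nodes, and recall that the tree can carry $g^\gamma$ bits into such a cluster. Loading the library exceeds this capacity by a factor $E/g^\gamma$, which favors large clusters. Handing one symbol to each node of the cluster exceeds it by a factor $g^{1-\gamma}$, which favors small clusters. The two balance when the cluster size equals the library size, and the overload is then $E^{1-\gamma}=n^\delta$. For $\alpha\ge4$ the library has bounded size and there is no overload.

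\section{Outer Bounds}\label{sec:outer}

The following theorems hold for every $\alpha>2$, with high probability. They are proved in Appendices~\ref{app:sim} and~\ref{app:outer}.

\begin{theorem}\label{th:sim}
Fix any data and any code of length $T$. For all sufficiently large $N$, there is a protocol on $G$ whose leaves hold $N$ independent copies of the data, and whose outputs have, jointly with the data, exactly the law of $N$ independent runs of the code. On the edge above any $Q$, its load is $\lesssim NTc_Q$ towards the root and $\lesssim n^\delta NTc_Q$ away from the root. \hfill$\square$
\end{theorem}

\begin{theorem}\label{th:region}
For every caching traffic matrix $\lambda$,
\[
n^{-o(1)}\phi(\lambda)\le\rho(\lambda)\le n^{\delta+o(1)}\phi(\lambda).
\]
In particular, for $\alpha\ge4$, routing on $G$ gives the entire caching capacity region within a factor $n^{o(1)}$. \hfill$\square$
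\end{theorem}

\begin{theorem}\label{th:pipes}
There is a matrix $\mu^\circ\in\Luc$, depending only on $\alpha$ and the placement, such that
\[
\RS(\mu^\circ)\ge n^{-\delta-o(1)}\RJ\quad\text{for every task.}
\]
Hence $\Gamma_{\rm ad}\le\Gamma_{\rm fix}\le n^{\delta+o(1)}$. \hfill$\square$
\end{theorem}

The first inequality in Theorem~\ref{th:region} is (\ref{eq:NSW}). The second was known for $\alpha>6$ \cite[Theorem 2]{NSW}. Theorem~\ref{th:pipes} does not require knowledge of $\RJ$ or $\RS(\mu^\circ)$, which are unknown for most tasks, because Theorem~\ref{th:sim} reproduces the given code exactly. For $\alpha\ge4$, it shows that no combination of analog transmission, beamforming and over-the-air computation improves the scaling exponent of any task.

\section{Achievable Gains over Separation}\label{sec:gain}

Throughout this section $2<\alpha<4$. We use the following traffic pattern.

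{\bf Hot spot:} let $j$ be the level whose area $b=m_j$ satisfies $n^{2-\alpha/2}\le b<4n^{2-\alpha/2}$. For a square $B$ of level $j$, let $\lambda^B$ be the traffic in which each node of $B$ requests its own message, at rate one, and all these messages are cached at every node outside $B$.

The hot spot has the same size as the largest clusters in the simulation. The next theorem is proved in Appendix~\ref{app:gain}.

\begin{theorem}\label{th:gain}
With high probability, the following hold for the tasks $\lambda^B$.
\begin{enumerate}
\item[(a)] For every $B$, we have $\RJ\ge\rho(\lambda^B)=\Omega(1)$, while $\phi(\lambda^B)\le2n^{-\delta}$.
\item[(b)] For every $\mu\in\Luc$, there is a $B$ for which $\RS(\mu)\lesssim n^{-\delta}$.
\item[(c)] For every $\mu\in\Luc$ and every $B$, we have $\RS(\mu)\lesssim n^{-\delta/2}$. \hfill$\square$
\end{enumerate}
\end{theorem}

Together with Theorems~\ref{th:region} and~\ref{th:pipes}, this gives
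\begin{equation}\label{eq:main}
\sup_\lambda\frac{\rho(\lambda)}{\phi(\lambda)}=n^{\delta\pm o(1)},\qquad
\Gamma_{\rm fix}=n^{\delta\pm o(1)},\qquad
n^{\delta/2-o(1)}\le\Gamma_{\rm ad}\le n^{\delta+o(1)}.
\end{equation}
The first two equalities answer the question of \cite{NSW}. They also show that caching is a worst-case form of source correlation, and that the tree is an optimal fixed interface. The loss peaks at $n^{1/4}$, for $\alpha=3$. Its exponent vanishes as $\alpha\downarrow2$, because the tree becomes nearly as fast as the nodes, and as $\alpha\uparrow4$, because little power travels far.

One may still hope that a different linear program describes the caching capacity region for $\alpha<4$. Our last result identifies an obstacle.

{\bf Index coding:} in an instance $\Dc$ with $J$ users \cite{BBJK}, user $i$ wants message $i$ and knows the messages in a set $\Dc(i)\not\ni i$. A server holding all messages broadcasts one word to all users. The broadcast rate $\beta(\Dc)$ is the infimum number of broadcast bits per bit of a single message, under vanishing error probability.

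\begin{theorem}\label{th:index}
Let $c=(4-\alpha)(1-\gamma)/6$. With high probability, for every instance $\Dc$ with $J\le n^c$ users there is a caching matrix $\lambda^\Dc$, computable in polynomial time from $\Dc$ and the placement, such that $\rho(\lambda^\Dc)=n^{\pm o(1)}/\beta(\Dc)$. \hfill$\square$
\end{theorem}

The proof is in Appendix~\ref{app:index}. A polynomial-time $n^{o(1)}$-approximation of $\rho$, which Theorem~\ref{th:region} provides for $\alpha\ge4$, would thus give a randomized $J^{o(1)}$-approximation of $\beta$ if it existed for any $\alpha<4$. The published algorithms for $\beta$ achieve only factors of the form $J/\mathrm{polylog}\,J$ \cite{BKL,CH}.

\section{Conclusions}\label{sec:concl}

We have determined the worst-case loss of a layered architecture in a large wireless network, for caching traffic and for arbitrarily correlated sources, at every path-loss exponent $\alpha>2$. The loss is negligible in the scaling sense exactly when $\alpha\ge4$. The mechanism is the replication of a small library in local clusters, applied to signals instead of files.

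Two questions remain for $2<\alpha<4$. First, when the pipes may be adapted to the task, (\ref{eq:main}) determines the exponent of the loss only within a factor of two. Second, Theorem~\ref{th:region} locates an individual value $\rho(\lambda)$ only within a factor $n^{\delta+o(1)}$. By Theorem~\ref{th:index}, closing this gap efficiently would require a major advance in index coding. We also note that the gains of Section~\ref{sec:gain} use the transmitters' knowledge of the phases, which is part of the model of \cite{NSW}.

\appendices

\section{Proof of Theorem~\ref{th:sim}}\label{app:sim}

The proof has three steps.
\begin{enumerate}
\item We split $\Hm$ into $L$ matrices according to distance, and bound their norms.
\item For each of them, the nodes describe their inputs with as much noise as the channel can hide. The descriptions are replicated in clusters, which synthesize the received symbols.
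\item We bound the lengths of the words and the resulting loads.
\end{enumerate}

\subsection{Distance classes}

The \emph{distance} between two squares of the same level is the $\ell_\infty$ distance between their grid indices. They are \emph{adjacent} if it is at most one. The \emph{class} of a pair $u\ne v$ is the first level $\ell\le L$ at which their squares are not adjacent, and is $L+1$ if there is no such level. The classes are $2,\dots,L+1$. By convention, the squares of level $L+1$ are those of level $L$, and $m_{L+1}=m_L$.

For a pair of class $\ell$, the two squares of level $\ell$ are at distance at most $3$, since either they or their parents are adjacent. If $\ell\le L$, we also have $r_{uv}\ge\sqrt{m_\ell}$.

Let $\Hm_\ell$ keep the entries of $\Hm$ of class $\ell$ and set the others to zero, so that $\Hm=\sum_\ell\Hm_\ell$. Let $\Hm_{BC}$ be the block of $\Hm$ from a square $C$ to a square $B$. By (\ref{eq:regular}), we always have $\|\Hm_\ell\|^2\le n^{\alpha+2}$.

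\begin{lemma}\label{lem:norm}
There is a constant $K=K(\alpha)$ such that, with probability at least $1-n^{-\alpha}$ over the phases,
\begin{align}
\|\Hm_\ell\|^2&\le Km_\ell^{1-\alpha/2}\log n&&\text{for }2\le\ell\le L,\label{eq:norm1}\\
\|\Hm_{BC}\|^2&\le Km^{1-\alpha/2}d^{-\alpha}\log n&&\text{for all squares $B,C$ of area $m$ at distance }d\ge2.\label{eq:norm2}
\end{align}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:norm}.\end{IEEEproof}

We call such phases \emph{good}. Under slow fading we assume that they are good. Under fast fading, a code might spend its power at the times when they are not. To handle this we use Jensen's inequality: if $W\ge0$, $\EE W\le a$, and $\mathcal E$ has probability at most $q$, then
\begin{equation}\label{eq:jensen}
\EE[1_{\mathcal E}\log(1+W)]\le q\log(1+a/q).
\end{equation}

\subsection{The protocol}

We need the conditional form of the strong functional representation lemma, combined with a prefix-free code \cite[Sections II and III]{LEG}.

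\begin{lemma}\label{lem:sfrl}
Let $(A,A',\Theta)$ take values in Polish spaces, with $I=I(A;A'|\Theta)<\infty$. Suppose that a sender knows $A$, and that all parties know $\Theta$ and share fresh common randomness. The sender can form a prefix-free word, of expected length at most $I+\log(I+1)+5$, from which every party computes the same sample of $P_{A'|A,\Theta}$.
\end{lemma}

Put $\eta=1/(2L+2)$. For class $\ell$, define the library size $E_\ell=m_\ell^{2-\alpha/2}$. Let $g_\ell$ be the smallest of $m_0,\dots,m_L$ that is at least $E_\ell$, and call the squares of area $g_\ell$ the \emph{$\ell$-clusters}. Since $E_\ell\le m_\ell$ and $m_L=n^{o(1)}$,
\begin{equation}\label{eq:g}
E_\ell\le g_\ell\le m_\ell,\qquad g_\ell^{1-\gamma}\lesssim\max\{1,E_\ell\}^{1-\gamma}\le n^\delta.
\end{equation}

Under fast fading, draw the fading sequences of the $N$ runs independently from the common randomness. The runs then proceed in parallel, one time slot after another. We describe one slot of one run. Each node computes its input $X_u$ according to the code. Then, for each class $\ell$, with $\sigma_\ell^2=\eta/\|\Hm_\ell\|^2$, we perform three operations.

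{\bf Description:} node $u$ describes $\tilde X^\ell_u=X_u+W^\ell_u$, where $W^\ell_u\sim\CN(0,\sigma_\ell^2)$.

{\bf Replication:} this description is forwarded along $G$ to the hub of every $\ell$-cluster that lies in a square of level $\ell$ at distance at most $3$ from the square of $u$. It crosses each necessary edge once.

{\bf Local delivery:} the hub of an $\ell$-cluster can now compute $(\Hm_\ell\tilde X^\ell)_v$ for each node $v$ of the cluster. It describes to $v$ the value $\tilde Y^\ell_v=(\Hm_\ell\tilde X^\ell)_v+M^\ell_v$, where $M^\ell_v\sim\CN(0,\eta)$.

Each description is one word of Lemma~\ref{lem:sfrl}, applied to the vector of $N$ runs, with $\Theta$ the collection of fading sequences. Each word uses fresh common randomness. Hence, given the fading, all the variables $W^\ell_u$ and $M^\ell_v$ are independent of one another and of the past.

Finally, draw from the common randomness a circularly symmetric Gaussian vector $Z'$ with covariance
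\[
\Id-\sum_\ell\big(\sigma_\ell^2\Hm_\ell\Hm_\ell^\dagger+\eta\Id\big).
\]
This matrix is positive semidefinite, because each of the $L$ terms has norm at most $2\eta$. Node $v$ sets $Y_v=\sum_\ell\tilde Y_v^\ell+Z'_v$. Then
\[
Y=\Hm X+\sum_\ell(\Hm_\ell W^\ell+M^\ell)+Z'.
\]
Given the fading and the past, the total noise is exactly $\CN(0,\Id)$, independently across runs. By induction on $t$, the data, the received symbols and the outputs have the law of $N$ independent runs of the code.

\subsection{Word lengths and loads}

We divide all lengths by $NT$. The number of words does not depend on $N$, and the overhead of each word in Lemma~\ref{lem:sfrl} is $O(\log N)$. The overhead is therefore negligible for large $N$.

Let $t$ be uniform on $\{1,\dots,T\}$, and let $P=\EE[|X_u[t]|^2\mid t,\text{fading}]$, so that $\EE P\le1$. By the Gaussian maximum entropy bound, the class-$\ell$ descriptions of node $u$ have normalized length at most
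\begin{equation}\label{eq:len}
\EE\log\big(1+P\|\Hm_\ell[t]\|^2/\eta\big)\lesssim m_\ell^{1-\alpha/2}.
\end{equation}
To verify the last inequality for $\ell\le L$, use (\ref{eq:norm1}) and $\ln(1+x)\le x$ when the phases are good. The other times contribute $\lesssim n^{-\alpha}$, by (\ref{eq:jensen}). For $\ell=L+1$, the left side is $O(\log n)$ and the right side is $n^{-o(1)}$.

Similarly, the average power of $(\Hm_\ell\tilde X^\ell)_v$ is at most $2n^{\alpha+2}+2\eta$. The local delivery to one node thus has normalized length $O(\log n)$.

We will use the following inequality, which is checked separately for $\alpha\le3$ and $\alpha>3$:
\begin{equation}\label{eq:strip}
\sqrt{Mm}\;m^{1-\alpha/2}\le M^\gamma\qquad\text{for }1\le m\le M.
\end{equation}
Fix a class $\ell$ and the edge above $Q$. Write $m=m_\ell$, $g=g_\ell$ and $M=m_Q$. There are four cases.
\begin{itemize}
\item \emph{$M>m$, either direction.} Only descriptions of nodes within three level-$\ell$ squares of the boundary of $Q$ cross the edge. There are $O(\sqrt{Mm})$ such nodes. By (\ref{eq:len}) and (\ref{eq:strip}), the load is $\lesssim M^\gamma$.
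\item \emph{$M\le m$, towards the root.} Only descriptions of nodes in $Q$ cross. The load is $\lesssim Mm^{1-\alpha/2}\le M^{2-\alpha/2}\le M^\gamma$.
\item \emph{$g\le M\le m$, away from the root.} Only descriptions from at most $49$ squares of level $\ell$ cross. The load is $\lesssim E_\ell\le g\le g^{1-\gamma}M^\gamma$.
\item \emph{$M<g$, away from the root.} Only local deliveries to nodes in $Q$ cross. The load is $\lesssim M\le g^{1-\gamma}M^\gamma$.
\end{itemize}
Using (\ref{eq:g}) and summing over the $L$ classes proves the theorem.

\section{Proof of Theorems~\ref{th:region} and~\ref{th:pipes}}\label{app:outer}

We first record the cut bound for protocols. Let $h_2$ denote the binary entropy function.

\begin{lemma}\label{lem:cut}
Suppose that the data of a protocol are independent uniform messages, and let $\mathcal P$ be a set of vertices. Suppose that messages of total size $k$ bits, none of them held in $\mathcal P$, are reproduced in $\mathcal P$ with average bit error probability at most $\epsilon\le1/2$. Then the total load of the links entering $\mathcal P$ is at least $(1-h_2(\epsilon))k$.
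\end{lemma}
\begin{IEEEproof}
Condition on the common randomness and on all other messages. The outputs in $\mathcal P$ are then a function of the entering words, whose entropy is at most their expected total length. By Fano's inequality, the outputs carry at least $(1-h_2(\epsilon))k$ bits of information about the $k$ bits.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{th:region}}

Let $\lambda$ be achievable. We discard the pairs with $w\in U$, which affect neither $\rho$ nor $\phi$. Apply Theorem~\ref{th:sim} to codes for $\lambda$ with vanishing error probability, and then apply Lemma~\ref{lem:cut}. We obtain $K_n=n^{\delta+o(1)}$ such that, for every vertex set $\mathcal P$ of $G$ with edge boundary $\partial\mathcal P$,
\begin{equation}\label{eq:cutG}
\sum_{(U,w):\,w\in\mathcal P,\ U\cap\mathcal P=\emptyset}\lambda_{U,w}\le K_n\sum_{e\in\partial\mathcal P}c_e.
\end{equation}
Taking for $\mathcal P$ the single leaves shows that $\sum\lambda_{U,w}\le nK_n$.

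By linear programming duality,
\[
\frac1{\phi(\lambda)}=\max_y\sum_{U,w}\lambda_{U,w}\,d_y(U,w).
\]
Here the maximum is over edge lengths $y\ge0$ with $\sum_ec_ey_e=1$, and $d_y(U,w)$ is the distance from $w$ to the nearest node of $U$. Fix $y$. Since $c_e\ge1$, all distances are at most one.

Let $s>0$, and let $\xi$ be uniform on $[0,s/2)$. Label each vertex at distance $x$ from the root with $\lfloor2(x+\xi)/s\rfloor$. Delete the edges whose endpoints have different labels. Edge $e$ is deleted with probability at most $2y_e/s$. Each remaining component lies at distance less than $s/2$ from its top vertex, and so has diameter less than $s$. Hence, if $d_y(U,w)\ge s$, the component of $w$ does not meet $U$.

Now sum (\ref{eq:cutG}) over the components and take expectations. Each deleted edge is counted twice, so
\[
\sum_{(U,w):\,d_y(U,w)\ge s}\lambda_{U,w}\le4K_n/s.
\]
Therefore
\[
\sum_{U,w}\lambda_{U,w}d_y(U,w)\le\int_0^1\min\{nK_n,4K_n/s\}\,ds\le K_n(1+4\ln n).
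\]
Thus $\phi(\lambda)\ge n^{-\delta-o(1)}$ on the whole capacity region. The theorem follows by homogeneity and (\ref{eq:NSW}).

\subsection{Proof of Theorem~\ref{th:pipes}}

It remains to let real nodes play the role of the hubs.

\begin{lemma}\label{lem:hubs}
There is a unicast matrix $\nu$, depending only on $\alpha$ and the placement, with $\phi(\nu)=\Omega(1/L)$ and the following property. Consider a protocol on $G$ with load at most $\tau c_Q$ in each direction of the edge above each $Q$. Assign every hub to an independent, uniformly chosen node of its square. Then each link $(u,v)$ has load at most $\tau\nu_{uv}$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:hubs}.\end{IEEEproof}

By (\ref{eq:NSW}), a multiple $\mu^\circ=n^{-o(1)}\nu$ lies in $\Luc$. Take any code that handles $k$ source symbols in $T$ channel uses. Theorem~\ref{th:sim} and Lemma~\ref{lem:hubs} turn it into a separated scheme with pipes $\mu^\circ$ and length $n^{\delta+o(1)}NT$. This scheme handles $Nk$ source symbols with the same expected distortions, which proves the theorem.

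\section{Proof of Theorem~\ref{th:gain}}\label{app:gain}

Part (a) rests on conjugate beamforming. Parts (b) and (c) rest on bounds for the unicast rate into $B$,
\[
\mathrm{in}_\mu(B)=\sum_{u\notin B,\,v\in B}\mu_{uv}.
\]
The nodes of $B$ hold no data in the task $\lambda^B$. Lemma~\ref{lem:cut} therefore gives
\begin{equation}\label{eq:RS}
\RS(\mu)\le\mathrm{in}_\mu(B)/|B|\le2\,\mathrm{in}_\mu(B)/b.
\end{equation}
Note also that $b^{\gamma-1}\le n^{-\delta}$.

\begin{lemma}\label{lem:beam}
The following holds with high probability. Let $F,F'$ be non-adjacent squares of level $2$. Let $A_1,A_2,\ldots\subset F$ be disjoint squares of a common area $a$. Let $B'_1,B'_2,\ldots\subset F'$ be disjoint sets of at most $J$ nodes each, where $J=O(a^2n^{-\alpha/2})$. Suppose that, for each $s$, every node of $A_s$ knows the messages intended for the nodes of $B'_s$. Then all these messages can be delivered simultaneously at rate $\Omega(1)$ each, whether or not they are distinct.
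\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:beam}.\end{IEEEproof}

\emph{Part (a).} Let $F'$ be the square of level $2$ containing $B$, and let $F$ be a square of level $2$ not adjacent to it. Apply Lemma~\ref{lem:beam} with $A_1=F$, $B_1'=B$, $a=n/16$ and $J=|B|\le8n^{2-\alpha/2}$. This gives $\rho(\lambda^B)=\Omega(1)$. On $G$, all the traffic crosses the edge above $B$, so $\phi(\lambda^B)\le b^\gamma/|B|\le2n^{-\delta}$.

\emph{Part (b).} Apply Theorem~\ref{th:sim} to codes for $\mu$, and let $C$ be a square of level $j$. Use Lemma~\ref{lem:cut} with $\mathcal P$ the complement of the subtree of $C$. The only entering link is directed towards the root, so $\sum_{u\in C,\,v\notin C}\mu_{uv}\lesssim b^\gamma$. Summed over all squares of level $j$, the outgoing and incoming rates are equal. Hence some $B$ has $\mathrm{in}_\mu(B)\lesssim b^\gamma$, and (\ref{eq:RS}) gives the claim.

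\emph{Part (c).} This follows from (\ref{eq:RS}) and the next lemma.

\begin{lemma}\label{lem:inflow}
With high probability, $\mathrm{in}_\mu(B)\lesssim b^{(1+\gamma)/2}$ for every $\mu\in\Luc$ and every square $B$ of level $j$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:inflow}.\end{IEEEproof}

\section{Proof of Theorem~\ref{th:index}}\label{app:index}

We build many parallel copies of $\Dc$. The server and the users are squares that can send little, but the users can receive much through beamforming.

Put $\kappa=(4-\alpha)/6<1/3$. In this appendix, $b$ denotes the area of a level with $n^\kappa\le b<4n^\kappa$. Then $J\le b^{1-\gamma}$. Let $F,F'$ be non-adjacent squares of level $2$. Inside $F'$, choose disjoint squares $C,B_1,\dots,B_J$, where each $B_i$ has area $b$ and $b^{1/\gamma}\le m_C<4b^{1/\gamma}$. They fit, because their total area is $O(b^2)=o(n)$.

Let $s_0=\lceil b/2\rceil$, and choose distinct nodes $w_{i,1},\dots,w_{i,s_0}$ in each $B_i$. In $\lambda^\Dc$, node $w_{i,s}$ requests a message $(i,s)$ at rate one. This message is cached at all nodes of $C$, and at each $w_{i',s}$ with $i\in\Dc(i')$.

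\subsection{Achievability}

Choose disjoint squares $A_1,\dots,A_{s_0}\subset F$ of a common area $a$, with $n/(64b)<a\le n/(16b)$. For each $s$, every node of $C$ computes the same index codeword for the messages $(1,s),\dots,(J,s)$. Each node of $C$ sends an equal share of this word over $G$ to all the nodes of $A_s$, with copying at the hubs.

We bound the load per bit of one word. Towards the root, the edge above $Q\subset C$ carries $O(bm_Q/m_C)=O(m_Q^\gamma)$, since $b\le m_C^\gamma$. The edge above $Q\supset C$ carries at most $b\le m_Q^\gamma$. Away from the root, the edge above $Q$ carries $O(1+m_Qb/n)=O(m_Q^\gamma)$, since $b=O(n^\gamma)$.

This protocol has fixed word lengths and $O(L)$ rounds. By Lemma~\ref{lem:hubs}, with time sharing over the hub assignments, and by (\ref{eq:NSW}), it takes $n^{o(1)}$ channel uses per bit of one word.

Next, $a^2n^{-\alpha/2}=\Omega(n^{2-\alpha/2}/b^2)=\Omega(n^\kappa)$ and $J\le n^\kappa$. By Lemma~\ref{lem:beam}, each $A_s$ can deliver its word to $w_{1,s},\dots,w_{J,s}$ at rate $\Omega(1)$. These nodes decode it using their caches. Hence $\rho(\lambda^\Dc)\ge n^{-o(1)}/\beta(\Dc)$.

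\subsection{Converse}

Take a code of length $T$ for $\rho\lambda^\Dc$ with error probability $\epsilon$, and apply Theorem~\ref{th:sim}. Consider all the words sent towards the root over the edges above $C,B_1,\dots,B_J$. Their expected total length is
\[
\lesssim NT(m_C^\gamma+Jb^\gamma)=O(NTb).
\]
We use them as an index code, in which message $i$ consists of all the messages $(i,s)$ of all $N$ runs. It has $k=s_0NT\rho$ bits.

The server knows all the data, so it can run the protocol and broadcast these words. User $i$ knows all the data held in $B_i$, and no data are held outside $C,B_1,\dots,B_J$. From the broadcast and the common randomness, user $i$ can therefore compute everything that happens outside the subtrees of $C$ and of the $B_{i'}$ with $i'\ne i$. In particular, it obtains message $i$ with bit error probability at most $\epsilon$.

Now concatenate many independent copies of this index code. The length concentrates around its mean. A Slepian--Wolf hash of $kh_2(\epsilon)+o(1)$ bits per message and per copy makes the block error probability vanish, and the common randomness can then be fixed. Thus $\beta(\Dc)\le n^{o(1)}/\rho+Jh_2(\epsilon)$. Letting $\epsilon\to0$ completes the proof.

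\section{Proof of Lemma~\ref{lem:norm}}\label{app:norm}

Consider a matrix of size at most $n\times n$ with independent uniform phases and fixed moduli. Suppose that the squared moduli sum to at most $\sigma^2$ in every row and column. Multiplying the entries by independent random signs does not change the law of the matrix. The bound for rectangular Rademacher series \cite[Corollary 4.2]{Tropp} then shows that its norm exceeds $x$ with probability at most $2ne^{-x^2/(2\sigma^2)}$.

For $\Hm_\ell$ with $\ell\le L$, we can take $\sigma^2=49\cdot2m_\ell\cdot m_\ell^{-\alpha/2}$. For $\Hm_{BC}$, we can take $\sigma^2=2m(d\sqrt m/2)^{-\alpha}$. There are $O(n^2)$ matrices to consider, so the lemma follows from a union bound.

\section{Proof of Lemma~\ref{lem:hubs}}\label{app:hubs}

For a non-root vertex $Q$ of $G$, let $Q^+$ be its parent. For $u\ne v$, define
\[
\nu_{uv}=\sum_Qc_Q\,\frac{1\{u\in Q,\,v\in Q^+\}+1\{u\in Q^+,\,v\in Q\}}{|Q|\,|Q^+|}.
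\]
The fraction is the sum of the probabilities that the two directions of the edge above $Q$ are mapped to $(u,v)$. This proves the statement about loads.

Now route $\nu$ on $G$, and consider the edge above a vertex $Q'$. The term of $Q$ uses this edge only if $Q^+$ is a proper ancestor of $Q'$. In that case it contributes at most
\[
2c_Q\left(\frac{|Q\cap Q'|}{|Q|}+\frac{|Q'|}{|Q^+|}\right).
\]
Fix such an ancestor, and sum over its children $Q$. If they are leaves, then $Q'$ is a leaf and the sum is $4$. Otherwise there are four children, each with $m_Q\ge m_{Q'}$, and the sum is $O(m_Q^{\gamma-1}m_{Q'})=O(c_{Q'})$. There are at most $L+1$ ancestors, so $\phi(\nu)=\Omega(1/L)$.

\section{Proof of Lemma~\ref{lem:beam}}\label{app:beam}

Give each receiver $w$ an independent codebook with i.i.d.\ $\CN(0,1/2)$ entries, and let $x_w[t]$ be its codeword. Node $u\in A_s$ sends
\[
X_u[t]=J^{-1/2}\sum_{w\in B'_s}e^{-\mathrm i\theta_{uw}[t]}x_w[t].
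\]
For $w'\in B'_s$, the coefficient of $x_{w'}$ at a receiver $w$ is
\[
J^{-1/2}\sum_{u\in A_s}r_{uw}^{-\alpha/2}e^{\mathrm i(\theta_{uw}-\theta_{uw'})}.
\]
All the distances here lie between $\sqrt n/4$ and $\sqrt{2n}$. For $w'=w$, the coefficient is a fixed positive number whose square is $\Omega(a^2n^{-\alpha/2}/J)=\Omega(1)$.

For $w'\ne w$, the terms have independent uniform phases, so the coefficient has mean square $O(an^{-\alpha/2}/J)$. Under slow fading, its squared modulus is at most $\log^2n$ times its mean square. By Hoeffding's inequality, this holds with high probability for all squares and all pairs $w\ne w'$ outside them at once. There are at most $Jn/a$ receivers. The total interference power at $w$ is therefore $O(n^{1-\alpha/2}\log^2n)=o(1)$.

The interference plus noise at $w$ is stationary, ergodic and independent of the codebook of $w$. For such noise, nearest-neighbor decoding of a Gaussian codebook achieves $\log(1+\mathrm{SNR})$ \cite{Lapidoth}, which here is $\Omega(1)$. The empirical input powers converge to at most $1/2$. We can thus clip the rare violations of the power constraint and fix the codebooks.

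\section{Proof of Lemma~\ref{lem:inflow}}\label{app:inflow}

We average the cut-set bound over cuts consisting of $B$ and a random sample of other squares. The sample is sparse, so little information flows into it. Its inputs nevertheless reveal most of any coherent beam aimed at $B$.

Fix a code for $\mu$. Let $\Theta$ consist of a uniform time index, the fading sequence and the common randomness. Let $X,Y,\Hm$ refer to that time, so that $\EE|X_u|^2\le1$. Let $\mathcal G$ be the event that the phases at that time are good. In this appendix, $C$ ranges over the squares of level $j$.

For every union $A$ of such squares, the cut-set bound \cite[Ch.~18]{EK} and the independence of the noises give
\begin{equation}\label{eq:cutset}
\sum_{u\notin A,\,v\in A}\mu_{uv}\le I(X;Y_A|X_A,\Theta)\le\sum_{C\subset A}I(X;Y_C|X_A,\Theta),
\end{equation}
up to a term that vanishes with the error probability.

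\subsection{A bound for one square}

Let $\Hm_{\rm far}=\sum_{\ell\le j}\Hm_\ell$. This matrix contains exactly the pairs whose squares of level $j$ are not adjacent. We claim that, for $C\subset A$ and any vector $f$ that is a function of $(X_A,\Theta)$,
\begin{equation}\label{eq:one}
I(X;Y_C|X_A,\Theta)\lesssim b^\gamma+\EE\big[1_{\mathcal G}\|(\Hm_{\rm far}X)_C-f\|^2\big].
\end{equation}
Let $\zeta_v$ be $(\Hm X)_v$ minus any function of $(X_A,\Theta)$. By the Gaussian maximum entropy bound, the left side of (\ref{eq:one}) is at most
\[
\sum_{v\in C}\EE\log\big(1+\EE[|\zeta_v|^2\mid\Theta]\big).
\]
In two cases we subtract nothing, and use $\EE|(\Hm X)_v|^2\le n^{\alpha+2}$. The first is outside $\mathcal G$, which contributes $\lesssim n^{-\alpha}$ per node by (\ref{eq:jensen}). The second is when $v$ forms a pair of class $L+1$ with a node outside $C$. There are $\lesssim\sqrt b\le b^\gamma$ such nodes $v$, and each contributes $O(\log n)$.

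In the remaining cases, we subtract $f_v$ and the signals of the nodes of $C$. Then $\zeta_v$ is an entry of
\[
(\Hm_{\rm far}X)_C-f+\sum_{\ell=j+1}^L(\Hm_\ell X^{(\ell)})_C.
\]
Here $X^{(\ell)}$ keeps only the inputs of the nodes outside $C$ that lie within three level-$\ell$ squares of $C$. There are $O(\sqrt{bm_\ell})$ of them. By (\ref{eq:norm1}) and (\ref{eq:strip}), we have $\EE[1_{\mathcal G}\|\Hm_\ell X^{(\ell)}\|^2]\lesssim b^\gamma$. The claim follows from $\ln(1+x)\le x$ and the Cauchy--Schwarz inequality.

\subsection{The random cut}

Put $\Psi=b^{(1+\gamma)/2}$ and $p_0=b^{2-\alpha/2}/\Psi$. Since $2-\alpha/2\le\gamma<1$, we have $p_0\le1/2$ for large $n$. Let $d_C$ be the distance from $C$ to $B$. Form $A$ from $B$ by adding each $C\ne B$ independently with probability
\[
p_C=p_0\,d_C^{2-\alpha}.
\]
The expected left side of (\ref{eq:cutset}) is at least $\mathrm{in}_\mu(B)/2$. We show that the expected right side is $\lesssim\Psi$. We will use the following estimate, valid for $\alpha<4$. If $d(Q)$ is the distance of $Q$ from a fixed square of level $\ell$, then
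\begin{equation}\label{eq:sum}
\sum_{Q\text{ of level }\ell}\max\{1,d(Q)\}^{2-\alpha}=O\big((n/m_\ell)^{2-\alpha/2}\big).
\end{equation}

For the sampled squares, apply (\ref{eq:one}) with $f=0$. By (\ref{eq:sum}) and $n^{2-\alpha/2}\le b$, the first terms contribute
\[
b^\gamma\sum_{C\ne B}p_C=O\big(b^\gamma n^{2-\alpha/2}/\Psi\big)=O(\Psi).
\]
For the second terms, treat each class $\ell\le j$ separately. A square $Q$ of level $\ell$ receives class-$\ell$ signals from $O(m_\ell)$ nodes. By (\ref{eq:norm1}),
\[
\EE\big[1_{\mathcal G}\|(\Hm_\ell X)_Q\|^2\big]\lesssim m_\ell^{2-\alpha/2}.
\]
Let $d(Q)$ be the distance from $Q$ to the square of level $\ell$ containing $B$. Every $C\subset Q$ other than $B$ has $d_C\ge\max\{1,d(Q)\}$. Hence (\ref{eq:sum}) gives
\[
\sum_{C\ne B}p_C\,\EE\big[1_{\mathcal G}\|(\Hm_\ell X)_C\|^2\big]\lesssim p_0\,n^{2-\alpha/2}\le b^{1+\gamma}/\Psi=\Psi.
\]
Combining the classes by Cauchy--Schwarz costs only a factor $L^2$.

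For $B$ itself, apply (\ref{eq:one}) with
\[
f=\sum_{C\subset A:\,d_C\ge2}p_C^{-1}\Hm_{BC}X_C.
\]
For fixed $X$ and $\Hm$, the mean of $f$ over the choice of $A$ is $(\Hm_{\rm far}X)_B$. Its total variance is at most $\sum_{d_C\ge2}p_C^{-1}\|\Hm_{BC}X_C\|^2$. By (\ref{eq:norm2}) and $\EE\|X_C\|^2\le2b$, the expected second term of (\ref{eq:one}) is
\[
\lesssim\sum_{d_C\ge2}p_0^{-1}d_C^{\alpha-2}\,b^{2-\alpha/2}d_C^{-\alpha}
=\Psi\sum_{d_C\ge2}d_C^{-2}=O(\Psi\log n).
\]
The first term is $b^\gamma\le\Psi$. This proves the lemma.

\end{document}
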